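\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ini}{in}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}
\title[Binomial and monomial edge ideals]{A comparison theorem for the regularity of binomial and monomial edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a graph with induced matching number $\nu$. We prove that the regularity of the binomial edge ideal of $G$ differs by at most $\nu$ from the regularity of the monomial edge ideal of the categorical product $G\times K_m$, for every $m\geq \max\{2,\nu\}$. In particular, the two regularities agree up to a factor of $2$, for all graphs and over all fields. Both the error term and the range of $m$ are best possible. We also show that the generalized binomial edge ideal with $q$ rows has regularity at most $(q-2)\nu$ more than the binomial edge ideal.
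\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\KK$ and a graph $G$ with vertex set $V=[n]$. The \emph{binomial edge ideal} $J_G$ of $S=\KK[x_1,\ldots,x_n,y_1,\ldots,y_n]$ has one generator $x_iy_j-x_jy_i$ for each edge $\{i,j\}$ of $G$. It was defined in \cite{HHHKR} and \cite{O}. The older \emph{edge ideal} $I(G)$ of $R=\KK[z_1,\ldots,z_n]$ has the generators $z_iz_j$ instead. This paper is about the Castelnuovo-Mumford regularity of these two ideals, and we write
\[
r(G)=\reg S/J_G \qquad\text{and}\qquad \rho(G)=\reg R/I(G).
\]

Much work has gone into estimating $r(G)$, see the survey \cite{JK}. Matsuda and Murai \cite{MM} placed it between the length of a longest induced path and $n-1$. Saeedi Madani and Kiani \cite{SK} conjectured that it is at most the number of maximal cliques of $G$. Together with Rouzbahani Malayeri, they proved in \cite{RSK} the stronger inequality
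\[
r(G)\leq \eta(G),
\]
where $\eta(G)$ is the largest number of edges of $G$ no two of which lie in a common clique. Further upper bounds were found in terms of the clique number \cite{ERT} and the height of $J_G$ \cite{L2}, and a further lower bound in \cite{L1}. The exact value is known for several classes, among them closed graphs \cite{EZ}, cographs \cite{KK} and block graphs \cite{L1}, and some cases of equality in the bounds are described in \cite{EEH}.

For a general graph these estimates are far apart. The complete bipartite graphs $K_{s,s}$ with $s\geq 2$ have $r=2$, while all of the above upper bounds tend to infinity with $s$. On the other side, connected cographs have no induced path of length $3$, and their regularity is unbounded \cite{KK}. So one would like to know what governs the size of $r(G)$ for an arbitrary graph.

We show that it is governed by a single monomial edge ideal. Let $\nu(G)$ be the \emph{induced matching number} of $G$, that is, the largest number of edges in an induced subgraph of $G$ whose edges are pairwise disjoint. The \emph{categorical product} $G\times K_m$ has vertex set $V\times[m]$, and $(u,a)$ is adjacent to $(v,b)$ if $\{u,v\}\in E(G)$ and $a\neq b$. Our main result, Corollary \ref{main}, says that
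\[
|\,r(G)-\rho(G\times K_m)\,|\leq \nu(G)\qquad\text{for every } m\geq \max\{2,\nu(G)\}.
\]
It follows that
\[
\tfrac12\,\rho(G\times K_m)\leq r(G)\leq \tfrac32\,\rho(G\times K_m).
\]
The additive form is often much more precise. For example, split graphs have $\nu(G)\leq 1$ and can have arbitrarily large regularity, and for them $r(G)$ is within $1$ of $\rho(G\times K_2)$. For a bipartite graph we deduce that $r(G)$ and $\rho(G)$ agree up to a factor logarithmic in $\nu(G)$, independently of the number of vertices. The comparison is not an exact formula, and it cannot be sharpened in terms of $\nu(G)$: every difference from $-\nu(G)$ to $\nu(G)$ occurs, and the difference is unbounded once $m<\nu(G)$.

The same tools apply to Rauh's generalized binomial edge ideals \cite{R}, which are defined by a matrix with $q\geq 2$ rows. For their regularity $r_q(G)$, the method of \cite{RSK} was extended in \cite{AMS} to give the bound $(q-1)\eta(G)$. We determine $r_q(G)$ up to a factor of $2$ from $r(G)$ and an elementary graph invariant, and we obtain
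\[
r_q(G)\leq r(G)+(q-2)\nu(G)\leq \eta(G)+(q-2)\nu(G).
\]

Our proofs rest on the theorem of Conca and Varbaro \cite{CV} on squarefree Gr\"obner degenerations. We play two degenerations against each other: the lexicographic initial ideal of \cite{HHHKR, O}, and the multigraded generic initial ideal of Conca, De Negri and Gorla \cite{CDG1, CDG2}. Independence complexes of categorical products have been studied in topological combinatorics, see for instance \cite{AC}, and a variant of $G\times K_2$ was used in \cite{CS} to study closed neighbourhood ideals. We know of no earlier link between these products and the regularity of $J_G$.

All graphs in this paper are finite and simple, and $G[U]$ denotes the subgraph of $G$ induced on $U$.

\section{Lower and upper bounds for the regularity of binomial edge ideals}

We begin with some elementary facts about the homology of families of sets, and express $r(G)$ in these terms. We then prove the two halves of the comparison theorem, treat generalized binomial edge ideals, and finish with examples.

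\begin{Definition}
A family $\cF$ of subsets of a finite totally ordered set is \emph{convex} if $A\subseteq B\subseteq C$ and $A,C\in\cF$ imply $B\in \cF$. Its chain complex $C(\cF)$ has the $\KK$-basis $\cF$, with $U$ placed in degree $|U|$. The differential is the simplicial one, with the terms outside $\cF$ omitted. We set
\[
h(\cF)=\max\{i: H_i(C(\cF))\neq 0\},
\]
and $h(\cF)=-\infty$ if $C(\cF)$ is exact.
\end{Definition}

If $\Delta$ is a simplicial complex on a ground set $W$, then $H_i(C(\Delta))=\widetilde H_{i-1}(\Delta;\KK)$. Write $\reg \Delta$ for the regularity of its Stanley-Reisner ring. Hochster's formula reads
\begin{equation}\label{hochster}
\reg\Delta=\max\{h(\Delta|_Y): Y\subseteq W\}.
\end{equation}
It is well known that $\reg \Delta$ does not increase under restrictions and links. Also, $\rho(G)=\reg \Ind(G)$, where $\Ind(G)$ is the complex of independent sets of $G$.

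The following rules are standard. Parts (a) and (b) are homological forms of the cluster lemma and of element matchings in discrete Morse theory \cite{J}, and (e) is a form of the fold lemma \cite{E}.

\begin{Lemma}\label{rules}
Let $\cF$ be a convex family.
\begin{enumerate}
\item[(a)] If $\varphi$ is an order-preserving map from $\cF$ to a poset, then its fibres are convex and $h(\cF)\leq \max_c h(\varphi^{-1}(c))$.
\item[(b)] If $\cF$ is closed under removing the element $v$, then the family $\partial_v\cF=\{U\in\cF: U\cup\{v\}\notin\cF\}$ is convex and $h(\partial_v\cF)=h(\cF)$.
\item[(c)] If $\cF'\subseteq \cF$ and no member of $\cF'$ is comparable with a member of $\cF\setminus\cF'$, then $h(\cF')\leq h(\cF)$.
\item[(d)] If all members of $\cF$ contain $A$, then $h(\cF)=|A|+h(\{U\setminus A:U\in\cF\})$.
\item[(e)] If $\cF$ is a simplicial complex, $u\neq v$, and $U\cup\{u\}\in\cF$ whenever $v\in U\in\cF$, then deleting $v$ does not change $h(\cF)$.
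\end{enumerate}
\end{Lemma}
\begin{proof}
In (a), a linear extension of the poset gives a filtration of $C(\cF)$ whose factors are the chain complexes of the fibres. A convex family that is closed under both adding and removing some element has an exact chain complex, namely the cone of an identity map. This applies to the subcomplex $C(\cF\setminus\partial_v\cF)$ in (b), and to the quotient complex spanned by the faces containing $v$ in (e). In (c), the complex $C(\cF')$ is a direct summand of $C(\cF)$. In (d), the two chain complexes are isomorphic up to a shift.
\end{proof}

\begin{Lemma}\label{minor}
Let $\Delta$ be a simplicial complex on $W$. Let $A$ and $B_z$, for $z\in Z$, be pairwise disjoint subsets of $W$, with all $B_z$ nonempty. Then
\[
h\Big(\Big\{F\subseteq Z: A\cup\bigcup_{z\in F}B_z\in\Delta\Big\}\Big)\leq \reg\Delta.
\]
\end{Lemma}
\begin{proof}
The family is obtained from $\Delta$ by taking a link and a restriction, and then repeatedly gluing two elements $u,v$ to one element $z$ that stands for $\{u,v\}$. So it suffices to show that the complex $\Delta'$ obtained by one gluing has $\reg\Delta'\leq\reg\Delta$. A restriction of $\Delta'$ is either a restriction of $\Delta$ or is glued from one. Hence, by \eqref{hochster}, we only need $h(\Delta')\leq \reg\Delta$. Split $\partial_z\Delta'$ according to whether $F\cup\{u\}$ belongs to $\Delta$. The two parts are $\partial_v(\lk_\Delta u)$ and $\partial_u(\Delta|_{W\setminus\{v\}})$. Now apply Lemma \ref{rules}(a) and (b).
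\end{proof}

For $q\geq 2$, let $S_q=\KK[x_{v,a}:v\in V,\ 0\leq a<q]$, graded by $\deg x_{v,a}=e_v\in\mathbb{Z}^n$. The \emph{generalized binomial edge ideal} $J_{q,G}$ is generated by the binomials $x_{u,a}x_{v,b}-x_{u,b}x_{v,a}$ with $\{u,v\}\in E(G)$. We put $r_q(G)=\reg S_q/J_{q,G}$, so that $r_2(G)=r(G)$. We use the following known results.

\begin{Theorem}\label{known}
\begin{enumerate}
\item[(a)] \cite[Corollary 2.7]{CV} If an initial ideal of a homogeneous ideal is squarefree, then the two ideals have the same regularity.
\item[(b)] \cite[Propositions 2.4 and 2.5]{CDG2} Let $\KK$ be infinite. If a $\mathbb{Z}^n$-graded ideal of $S_q$ has the same $\mathbb{Z}^n$-graded Hilbert function as a radical Borel-fixed ideal $B$, then $B$ is its multigraded generic initial ideal.
\item[(c)] \cite[Theorem 2.1]{HHHKR} For the lexicographic order induced by $x_1>\cdots>x_n>y_1>\cdots>y_n$, the ideal $\ini(J_G)$ is generated by squarefree monomials attached to certain paths of $G$, which include all edges. The monomial of a path with ends $i<j$ is the product of $x_iy_j$ with one of $x_k$ and $y_k$ for each inner vertex $k$.
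\item[(d)] \cite{KM} If $E(H)=E(H_1)\cup E(H_2)$, then $\rho(H)\leq\rho(H_1)+\rho(H_2)$.
\end{enumerate}
\end{Theorem}

\begin{Definition}
For a weight function $w:V\to\{0,\ldots,q-1\}$, let $\Delta_q(G,w)$ be the complex of those $U\subseteq V$ for which every component of $G[U]$ has total weight less than $q$. When $q=2$ and $T=w^{-1}(1)$, we write $\Delta(G,T)$ and call the elements of $T$ \emph{terminals}. Thus $U\in\Delta(G,T)$ if and only if no component of $G[U]$ contains two terminals.

For $F\subseteq V\times\{0,\ldots,q-1\}$, let $U$ be the projection of $F$ to $V$, and give $v\in U$ the weight $\max\{a:(v,a)\in F\}$. We let $\Gamma_q(G)$ be the complex of those $F$ for which every component of $G[U]$ has total weight less than $q$.
\end{Definition}

The generic initial ideal in the next proof was found in \cite{CDG1, CDG2} for $q=2$, and generalized binomial edge ideals are treated in \cite{CDW}. We include a short verification.

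\begin{Lemma}\label{gin}
We have $r_q(G)=\reg\Gamma_q(G)=\max h(\Delta_q(H,w))$, where $H$ runs over the induced subgraphs of $G$ and $w$ over the weight functions on $H$.
\end{Lemma}
\begin{proof}
We may extend $\KK$ to an infinite field. The Stanley-Reisner ideal $B$ of $\Gamma_q(G)$ is Borel-fixed for $x_{v,q-1}>\cdots>x_{v,0}$, since raising a second index does not lower any weight. Fix $d\in\mathbb{N}^n$. Let $C$ run over the components of the subgraph induced on the support of $d$, and put $d_C=\sum_{v\in C}d_v$.

Modulo $J_{q,G}$, second indices can be exchanged along edges. So two monomials of degree $d$ are congruent exactly when they have the same multiset of second indices on each $C$. Therefore
\[
\dim_\KK (S_q/J_{q,G})_d=\prod_C\binom{d_C+q-1}{q-1}.
\]
On the other hand, the number of monomials of degree $d_v\geq1$ in the variables $x_{v,0},\ldots,x_{v,q-1}$ with largest second index $a$ is the coefficient of $s^a$ in $(1-s)^{-d_v}$. So $C$ contributes to $\dim_\KK(S_q/B)_d$ the coefficient of $s^{q-1}$ in $(1-s)^{-d_C-1}$, which is the same binomial coefficient. Theorem \ref{known}(a) and (b) now give the first equality.

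If $Y$ contains $(v,a)$ and $(v,b)$ with $a<b$, then $(v,b)$ can be deleted from $\Gamma_q(G)|_Y$ by Lemma \ref{rules}(e). So in \eqref{hochster} it suffices to take sets $Y$ with at most one element over each vertex. These restrictions are the complexes $\Delta_q(H,w)$.
\end{proof}

In particular, $r_q$ does not increase on passing to an induced subgraph. The same holds for $\rho$ and $\nu$, and we use this freely.

The complex $\Delta(G,T)$ only forbids connections between vertices. The next lemma shows that connections may also be prescribed, without exceeding the bound $r(G)$.

\begin{Lemma}\label{pattern}
Let $T$ and $A$ be disjoint subsets of $V$, and let $f:A\to T$ be a map. Let $\cR(G,T,f)$ be the family of all $U$ with $f(A)\subseteq U\subseteq V\setminus A$ such that $U\cup A\in\Delta(G,T)$ and every $a\in A$ lies in the same component of $G[U\cup A]$ as $f(a)$. Then $h(\cR(G,T,f))\leq r(G)$.
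\end{Lemma}
\begin{proof}
For $A'\subseteq A$, let $\cR_{A'}$ be the family of all $F\subseteq V\setminus A'$ such that
\begin{enumerate}
\item no component of $G[F\cup A]$ contains two elements of $F\cap(T\cup A)$;
\item for every $a\in A'$, the component of $a$ in $G[F\cup A]$ contains $f(a)$.
\end{enumerate}
Condition (1) passes to subsets and (2) passes to supersets, so $\cR_{A'}$ is convex. Moreover $\cR_A=\cR(G,T,f)$. Apply Lemma \ref{minor} to $\Gamma_2(G)$, with the fixed set $A\times\{0\}$, with $B_v=\{(v,1)\}$ for $v\in T\cup A$, and with $B_v=\{(v,0)\}$ for the other vertices. This gives $h(\cR_\emptyset)\leq r(G)$.

Let $a\in A\setminus A'$. The family $\cR_{A'}$ is closed under removing $a$. A member $F$ lies in $\partial_a\cR_{A'}$ exactly when $a\notin F$ and the component of $a$ in $G[F\cup A]$ contains an element $t(F)$ of $F\cap (T\cup A)$. By (1), this element is unique, and $t(F)=t(F')$ for comparable members $F,F'$ of $\partial_a\cR_{A'}$. The members with $t(F)=f(a)$ form $\cR_{A'\cup\{a\}}$. Hence $h(\cR_{A'\cup\{a\}})\leq h(\cR_{A'})$ by Lemma \ref{rules}(b) and (c), and the result follows by induction.
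\end{proof}

A graph $G'$ is a \emph{blow-up} of $G$ if there is a surjection $p:V(G')\to V$ such that $u$ and $v$ are adjacent in $G'$ exactly when $p(u)$ and $p(v)$ are adjacent in $G$. By Lemma \ref{rules}(e) we then have $\rho(G')=\rho(G)$. The regularity of the binomial edge ideal can grow, as $K_2$ and $K_{2,2}$ show, but the growth is limited.

\begin{Theorem}\label{blowup}
If $G'$ is a blow-up of $G$, then $r(G')\leq r(G)+\nu(G)$.
\end{Theorem}
\begin{proof}
Induced subgraphs of $G'$ are blow-ups of induced subgraphs of $G$. So, by Lemma \ref{gin}, it suffices to bound $h(\Delta(G',T'))$ for $T'\subseteq V(G')$.

Suppose that $u\notin T'$ and that $v\neq u$ lies in the same fibre of $p$. If $u$ is added to a face containing $v$, then $u$ is either isolated or joins the component of $v$ and no other. Thus $v$ can be deleted by Lemma \ref{rules}(e), and we may assume that every fibre with at least two elements lies in $T'$. Choosing one element in each fibre, we regard $G$ as an induced subgraph of $G'$. Put $T=T'\cap V$. For $Y\subseteq V(G')\setminus V$, let
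\[
\cF_Y=\{U\subseteq V: U\cup Y\in \Delta(G',T')\}.
\]
By Lemma \ref{rules}(a) and (d), applied to the map $F\mapsto F\setminus V$, it is enough to prove that
\begin{equation}\label{goal}
|Y|+h(\cF_Y)\leq \nu(G)+r(G).
\end{equation}
Note that $Y$ and $D=p(Y)$ consist of terminals.

If two elements of $Y$ lie over the same vertex $v$, then they are isolated in every face containing $Y$. Hence $\partial_v\cF_Y$ is empty and $h(\cF_Y)=-\infty$. So assume that $p:Y\to D$ is bijective. Let $v\in D$ and $U\in\cF_Y$. Since $v$ has the same neighbours as a terminal in $Y$, we have $U\cup\{v\}\notin \cF_Y$ exactly when $v$ has a neighbour in $U\cup Y$. Such a neighbour cannot be a terminal, so this condition depends only on $U\setminus T$. We may therefore apply Lemma \ref{rules}(b) to the elements of $D$ one after another. This gives $h(\cF_Y)=h(\cF)$, where
\[
\cF=\{U\subseteq V\setminus D: U\cup D\in\Delta(G,T),\ \text{each $v\in D$ has a neighbour in $U$}\}.
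\]

For $U\in\cF$ and $v\in D$, let $a_v$ be the largest neighbour of $v$ in $U$. The map $U\mapsto (a_v)_{v\in D}$ is order-preserving. Consider a nonempty fibre $\cF'$ of this map, and take $U\in\cF'$. The edges $\{v,a_v\}$ lie in different components of $G[U\cup D]$, so they form an induced matching. Hence $|Y|=|D|\leq\nu(G)$. Let $A=\{a_v:v\in D\}$, which is disjoint from $T$, and let $f(a_v)=v$. Let $H$ be obtained from $G$ by deleting, for each $v\in D$, the neighbours of $v$ that are larger than $a_v$. Then $H$ contains $A\cup D$, and
\[
\{(U\setminus A)\cup D:U\in\cF'\}=\cR(H,T\cap V(H),f).
\]
As $|A|=|D|$, Lemma \ref{rules}(d) and Lemma \ref{pattern} give $h(\cF')\leq r(H)\leq r(G)$. Now \eqref{goal} follows from Lemma \ref{rules}(a).
\end{proof}

We call the second coordinate of a vertex of $G\times K_m$ its \emph{colour}. Theorem \ref{blowup} was proved with the generic initial ideal. Passing to the lexicographic initial ideal of a suitable blow-up, we get the first half of the comparison.

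\begin{Theorem}\label{lower}
For every graph $G$ and every $m\geq 2$,
\[
\rho(G\times K_m)\leq r(G)+\nu(G).
\]
\end{Theorem}
\begin{proof}
Let $G'$ be the blow-up of $G$ on $V\times[2m]$. Order its vertices so that $(u,i)<(v,j)$ whenever $i<j$. Let $\Sigma$ be the Stanley-Reisner complex of the lexicographic initial ideal of $J_{G'}$. By Theorem \ref{known}(a) and (c), $\reg\Sigma=r(G')$. For $(v,c)\in V\times[m]$, put
\[
B_{(v,c)}=\{y_{(v,2c-1)},\,x_{(v,2c)}\}.
\]
We claim that a set $F\subseteq V\times[m]$ is independent in $G\times K_m$ if and only if $B_F=\bigcup_{z\in F}B_z$ is a face of $\Sigma$.

Suppose that $F$ contains adjacent vertices $(u,c)$ and $(v,c')$, with $c<c'$. Then $(u,2c)<(v,2c'-1)$ is an edge of $G'$. So $x_{(u,2c)}y_{(v,2c'-1)}\in\ini(J_{G'})$ and $B_F\notin\Sigma$.

Conversely, suppose that $B_F\notin\Sigma$. Then $B_F$ contains all variables of the monomial of some path as in Theorem \ref{known}(c). Every vertex $(w,i)$ of this path satisfies $(w,\lceil i/2\rceil)\in F$. The smaller end contributes an $x$-variable, so it has the form $(u,2c)$. The larger end contributes a $y$-variable, so it has the form $(v,2c'-1)$. It follows that $c<c'$. Hence $\lceil i/2\rceil$ changes along some edge of the path, and this edge gives two adjacent elements of $F$.

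By the claim, Lemma \ref{minor} and \eqref{hochster}, we have $\rho(G\times K_m)\leq r(G')$. Theorem \ref{blowup} completes the proof.
\end{proof}

For the second half, observe that a set of vertices of $G\times K_m$ with projection $U$ is independent exactly when only one colour occurs over each component of $G[U]$ with at least two vertices. So terminals can be kept in different components by giving them different colours. The difficulty is that a component without terminals can be coloured in many ways. We overcome it by organizing the colourings into a contractible poset of dimension at most $\nu(G)$.

\begin{Theorem}\label{upper}
For every graph $G$ and every $m\geq\max\{2,\nu(G)\}$,
\[
r(G)\leq \rho(G\times K_m)+\nu(G).
\]
\end{Theorem}
\begin{proof}
Put $\rho=\rho(G\times K_m)$ and $\nu=\nu(G)$. By Lemma \ref{gin}, after replacing $G$ by an induced subgraph, it suffices to show that $h(\Delta(G,T))\leq \rho+\nu$ for $T\subseteq V$.

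For $U\subseteq V$, let $U^\circ$ be the set of non-isolated vertices of $G[U]$. The map $U\mapsto U^\circ\cap T$ is order-preserving. Fix $D\subseteq T$ and let
\[
\cF=\{U\subseteq V\setminus D: U\cup D\in\Delta(G,T),\ (U\cup D)^\circ\cap T=D\}.
\]
By Lemma \ref{rules}(a) and (d), we have to prove that
\begin{equation}\label{goal2}
h(\cF)\leq \rho+k,\qquad\text{where } k=\nu-|D|.
\end{equation}
We may assume that $\cF$ is nonempty. For $U\in \cF$, choosing an edge in each component of $G[(U\cup D)^\circ]$ gives an induced matching. Exactly $|D|$ of these components meet $D$. We call the others \emph{free}. There are at most $k$ free components, and in particular $k\geq 0$.

Let $\Lambda$ be a finite nonempty set containing $D$. A \emph{$\Lambda$-colouring} of $U\in\cF$ is a map $g:(U\cup D)^\circ\to\Lambda$ that is constant on components and satisfies $g(t)=t$ for $t\in D$. It restricts to a $\Lambda$-colouring of any member of $\cF$ contained in $U$. Let $C_\Lambda$ be the chain complex with basis the pairs $(U,g)$, placed in degree $|U|$, whose differential is that of $C(\cF)$ combined with restriction of $g$. A map $\Lambda\to\Lambda'$ that fixes $D$ pointwise induces a chain map $C_\Lambda\to C_{\Lambda'}$, and this is functorial.

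\medskip
\emph{Step 1. If $|\Lambda|\leq m$, then $H_i(C_\Lambda)=0$ for $i>\rho$.}

Take the vertex set of $K_m$ to be a set $\Omega\supseteq\Lambda$. Let $Z=((V\setminus T)\times\Lambda)\cup T$, with its natural projection $p:Z\to V$, and order $Z$ so that $p$ is weakly increasing. Apply Lemma \ref{minor} to $\Ind(G\times K_m)$ with
\[
A=\{(t,t):t\in D\},\qquad B_{(v,c)}=\{(v,c)\},\qquad B_t=(\{t\}\times\Omega)\setminus A,
\]
where $(v,c)\in (V\setminus T)\times\Lambda$ and $t\in T$. We get a family $\cG_0$ of subsets of $Z$ with $h(\cG_0)\leq\rho$.

Let $F\in\cG_0$. Since $m\geq2$, a terminal belonging to $F$ carries several colours, so it is isolated in $G[p(F)\cup D]$. The elements of $D$ carry different colours, so they lie in different components. For $t\in D$, we have $F\cup\{t\}\notin\cG_0$ exactly when $t$ has a neighbour in $p(F)\cup D$, and such a neighbour lies in $p(F)\setminus T$. Hence we may apply Lemma \ref{rules}(b) to the elements of $D$ in turn. We obtain $h(\cG)\leq \rho$ for
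\[
\cG=\{F\in\cG_0: \text{each $t\in D$ has a neighbour in $p(F)$}\}.
\]

Every $F\in\cG$ determines a member $U=p(F)$ of $\cF$ and a $\Lambda$-colouring $g$ of $U$. Conversely, the sets $F\in \cG$ that determine a given pair $(U,g)$ are obtained by choosing an arbitrary nonempty subset of $\Lambda$ for each vertex of $U\setminus T$ that is isolated in $G[U\cup D]$. Define $C(\cG)\to C_\Lambda$ by sending $F$ to $(U,g)$ if $|F|=|U|$, and to $0$ otherwise. This is a chain map. Indeed, the only case that is not immediate is $|F|=|U|+1$. There just two terms of the boundary of $F$ have nonzero image, and they give the same pair $(U,g)$ with opposite signs.

Filter both complexes by $|U|$. The associated graded map is a direct sum over the pairs $(U,g)$. Up to a shift, each summand is the augmentation to $\KK$ of a tensor product of unreduced chain complexes of nonempty simplices, and so is a quasi-isomorphism. Therefore $C(\cG)\to C_\Lambda$ is a quasi-isomorphism, which proves Step 1.

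\medskip
If $D=\emptyset$, then $C(\cF)=C_\Lambda$ for a one-element set $\Lambda$, and \eqref{goal2} follows. From now on let $D\neq\emptyset$, and fix $o\in D$.

\medskip
\emph{Step 2. For every $\Lambda$, we have $H_i(C_\Lambda)=0$ for $i>\rho$.}

For $e\in\Lambda\setminus D$, let $\pi_e$ be the endomorphism of $C_\Lambda$ that changes the colour $e$ to $o$. These are commuting idempotents. As in the usual cross-effect decomposition of a functor, $C_\Lambda$ is the direct sum of the images of the idempotents
\[
\theta_E=\prod_{e\in E}(1-\pi_e)\prod_{e\in\Lambda\setminus(D\cup E)}\pi_e,\qquad E\subseteq\Lambda\setminus D.
\]
Colours outside $D$ occur only on free components. So if $|E|>k$, then every colouring omits some $e\in E$ and is annihilated by $1-\pi_e$, whence $\theta_E=0$. If $|E|\leq k$, then the image of $\theta_E$ is a direct summand of the image of the second product, which is $C_{D\cup E}$. Since $|D\cup E|\leq\nu\leq m$, Step 1 applies.

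\medskip
\emph{Step 3. Proof of \eqref{goal2}.}

Make $D$ a poset whose only strict relations are $o<t$ for $t\neq o$. For $U\in\cF$, let $Q(U)$ be the set of $D$-colourings of $U$, ordered pointwise. It is a product of copies of $D$, one for each free component. So $Q(U)$ has a least element, and its chains have length at most $k$.

Let $\Lambda_j$ be the set of sequences $c_0\leq\cdots\leq c_j$ in $D$, and identify $D$ with the constant sequences. The face and degeneracy maps between these sets fix $D$. Hence $j\mapsto C_{\Lambda_j}$ is a simplicial object in the category of chain complexes. A $\Lambda_j$-colouring of $U$ is the same as a sequence $g_0\leq\cdots\leq g_j$ in $Q(U)$. Let $N_j$ be the quotient of $C_{\Lambda_j}$ by the images of the degeneracy maps. It has the basis
\[
\{(U,\,g_0<\cdots<g_j): U\in\cF,\ g_0,\ldots,g_j\in Q(U)\},
\]
so $N_j=0$ for $j>k$. By the normalization theorem for simplicial objects in an abelian category \cite[Section 8.3]{W}, the chain complex $N_j$ is a direct summand of $C_{\Lambda_j}$. Thus $H_i(N_j)=0$ for $i>\rho$ by Step 2.

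With the alternating sums of the face maps, the $N_j$ form a bounded double complex. By what we have just shown, its total complex has no homology above degree $\rho+k$. On the other hand, for fixed $U$ the complex in the direction of $j$ computes the homology of the order complex of $Q(U)$, which is a cone. Hence the total complex is quasi-isomorphic to $C(\cF)$, and \eqref{goal2} follows.
\end{proof}

An induced matching with $\nu$ edges in $G$ gives one with $2\nu$ edges in $G\times K_2$. Hence $r(G)\geq\nu(G)$, and $\rho(G\times K_m)\geq 2\nu(G)$ for $m\geq2$. Together with Theorems \ref{lower} and \ref{upper}, this yields our main result.

\begin{Corollary}\label{main}
Let $G$ be a graph and $m\geq\max\{2,\nu(G)\}$. Then
\[
|\reg S/J_G-\rho(G\times K_m)|\leq\nu(G).
\]
In particular, $\frac12\,\rho(G\times K_m)\leq \reg S/J_G\leq\frac32\,\rho(G\times K_m)$.
\end{Corollary}

The edge ideal of the bipartite double cover $G\times K_2$ is generated by the terms $x_iy_j$ and $x_jy_i$ of the generators of $J_G$. So it is the smallest monomial ideal containing $J_G$. Corollary \ref{main} applies to it when $\nu(G)\leq 2$. In general we lose only a logarithm.

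\begin{Corollary}\label{double}
Let $G$ be a graph, $\nu=\nu(G)$ and $s=\lceil\log_2\max\{2,\nu\}\rceil$. Then
\[
\rho(G\times K_2)-\nu\leq \reg S/J_G\leq s\,\rho(G\times K_2)+\nu.
\]
If $G$ is bipartite, then $2\rho(G)-\nu\leq\reg S/J_G\leq 2s\,\rho(G)+\nu$.
\end{Corollary}
\begin{proof}
The lower bound is Theorem \ref{lower}. For the upper bound, take $m=2^s$ in Theorem \ref{upper}, with the binary words of length $s$ as colours. The edges of $G\times K_m$ whose two colours differ in a given position form a blow-up of $G\times K_2$. These $s$ graphs cover all edges, so $\rho(G\times K_m)\leq s\,\rho(G\times K_2)$ by Theorem \ref{known}(d). If $G$ is bipartite, then $G\times K_2$ consists of two disjoint copies of $G$.
\end{proof}

Consequently, $\reg S/J_G$ is bounded on a class of graphs if and only if $\rho(G\times K_2)$ is bounded on it. On a class of bipartite graphs, it is bounded if and only if $\rho(G)$ is.

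\medskip
We turn to generalized binomial edge ideals. Let $\mu_q(G)$ be the maximum of $\sum_C(|C|-1)$ over all induced subgraphs of $G$ whose components $C$ have at most $q$ vertices. Then $\mu_1(G)=0$, $\mu_2(G)=\nu(G)$ and $\mu_q(G)\leq(q-1)\nu(G)$. The two bounds in the next theorem differ by a factor of at most $2$.

\begin{Theorem}\label{generalized}
For every graph $G$ and every $q\geq 2$,
\[
\max\{r(G),\mu_q(G)\}\leq r_q(G)\leq r(G)+\mu_{q-1}(G).
\]
\end{Theorem}
\begin{proof}
We use Lemma \ref{gin} throughout. If $w$ equals $q-1$ on $T$ and $0$ elsewhere, then $\Delta_q(H,w)=\Delta(H,T)$. So $r(G)\leq r_q(G)$. If $H$ is connected with $2\leq|V(H)|\leq q$, choose positive weights with sum $q$. Then $\Delta_q(H,w)$ is the boundary of a simplex, and $r_q(H)\geq|V(H)|-1$. As $r_q$ is additive on disjoint unions, $\mu_q(G)\leq r_q(G)$.

For the upper bound it suffices to consider $\Delta_q(G,w)$. Let $T_0$ be the set of vertices of positive weight. Send a face $U$ to the set of pairs of distinct elements of $T_0$ that lie in a common component of $G[U]$. This map is order-preserving. A nonempty fibre $\cF$ is described by disjoint sets $T_1,\ldots,T_s\subseteq T_0$, namely the intersections of $T_0$ with the components that contain at least two of its elements. Each $T_i$ has total weight less than $q$. Choose $t_i\in T_i$, and put
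\[
A=\bigcup_{i=1}^s (T_i\setminus\{t_i\}),\qquad T=T_0\setminus A,\qquad f(a)=t_i\ \text{ for } a\in T_i\setminus\{t_i\}.
\]
Then $\cF=\{U\cup A:U\in\cR(G,T,f)\}$, so $h(\cF)\leq |A|+r(G)$ by Lemma \ref{pattern}. For a member of $\cF$, the component containing $T_i$ has a connected induced subgraph with exactly $|T_i|\leq q-1$ vertices. Hence $|A|\leq\mu_{q-1}(G)$, and Lemma \ref{rules}(a) completes the proof.
\end{proof}

Combining this with the inequality $r(G)\leq\eta(G)$ of \cite{RSK}, we get the following. Since $\nu(G)\leq\eta(G)$, it sharpens the bound $(q-1)\eta(G)$.

\begin{Corollary}
For every graph $G$ and every $q\geq2$,
\[
\reg S_q/J_{q,G}\leq \reg S/J_G+(q-2)\nu(G)\leq\eta(G)+(q-2)\nu(G).
\]
\end{Corollary}

Equality holds throughout for disjoint unions of complete graphs with at least $q$ vertices each, by the lower bound $\mu_q(G)$.

\medskip
We now show that Corollary \ref{main} is best possible. We use the standard inequality
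\begin{equation}\label{vertex}
\rho(H)\leq\max\{\rho(H-z),\ \rho(H-N[z])+1\},
\end{equation}
where $N[z]$ consists of the vertex $z$ and its neighbours. It follows from Lemma \ref{rules}(a) and (d), and it implies $\rho(H)\leq\rho(H-z)+1$.

First consider the error term. The paths $P_2$, $P_3$ and $P_4$ on two, three and four vertices have $\nu=1$, and have $r=1$, $2$ and $3$, respectively. We claim that $\rho(P_i\times K_m)=2$ for all three and for every $m\geq2$. It suffices to show that $\rho(H)\leq2$ for $H=P_4\times K_m$. If $z$ lies over an inner vertex of $P_4$, then $H-N[z]$ is a bipartite graph in which one side consists of two vertices with nested neighbourhoods. By Lemma \ref{rules}(e), $\rho(H-N[z])\leq 1$. Deleting all such vertices $z$ leaves no edges, so the claim follows from \eqref{vertex}. All our invariants are additive on disjoint unions. Hence, among the disjoint unions of $\nu$ such paths, $r(G)-\rho(G\times K_m)$ takes every integer value from $-\nu$ to $\nu$. The constants $\frac12$ and $\frac32$ are attained as well.

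Next consider the number of colours. Fix $k>m\geq2$. For $N\geq2$, let $G_N$ consist of disjoint cliques $Q_1,\ldots,Q_k$, each with $(k-1)N$ vertices, together with a perfect matching $M$ that has $N$ edges between any two of the cliques. Each clique meets at most one edge of an induced matching. Taking in each $Q_i$ two vertices matched into $Q_{i+1}$, with indices modulo $k$, we see that $\nu(G_N)=k$. The vertices $(v,i)$ with $v\in Q_i$ induce a matching with $|M|$ edges in $G_N\times K_k$. So Theorem \ref{lower} gives
\[
r(G_N)\geq |M|-k.
\]
Now take any restriction of $\Ind(G_N\times K_m)$, and sort its faces by their largest element $(v_i,c_i)$ over each $Q_i$, if there is one. Once these elements are removed, each class is the independence complex of an induced subgraph. Over $Q_i$, this subgraph has only vertices of the form $(v,c_i)$ or $(v_i,c)$, and it has none if no element over $Q_i$ was selected. Delete the at most $k(m-1)$ vertices of the form $(v_i,c)$. What remains is a matching together with isolated vertices, and its edges come from edges of $M$ between cliques with different selected colours. Since $m<k$, some pair of cliques contributes no edge. By Lemma \ref{rules}(a), (d) and \eqref{vertex}, we get $\rho(G_N\times K_m)\leq |M|-N+km$. Thus $\nu(G_N)$ is constant, while
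\[
\lim_{N\to\infty}\big(r(G_N)-\rho(G_N\times K_m)\big)=\infty.
\]

This family rules out an additive comparison of $r(G)$ with $\rho(G\times K_2)$, but not a multiplicative one. We therefore close with a question that we have not been able to settle. Can the factor $s$ in Corollary \ref{double} be replaced by an absolute constant? By Corollary \ref{main}, this is a question about monomial ideals alone: it asks whether $\rho(G\times K_m)\leq C\rho(G\times K_2)$ for some constant $C$ independent of $G$ and $m$.

\end{document}
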